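\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\cA}{\mathcal{A}} \nc{\cB}{\mathcal{B}} \nc{\cC}{\mathcal{C}}
\nc{\cE}{\mathcal{E}} \nc{\cF}{\mathcal{F}} \nc{\cG}{\mathcal{G}}
\nc{\cJ}{\mathcal{J}} \nc{\cL}{\mathcal{L}} \nc{\cM}{\mathcal{M}}
\nc{\cO}{\mathcal{O}} \nc{\cP}{\mathcal{P}} \nc{\cQ}{\mathcal{Q}}
\nc{\cU}{\mathcal{U}} \nc{\cV}{\mathcal{V}} \nc{\cY}{\mathcal{Y}}
\nc{\fa}{\mathfrak{a}} \nc{\fb}{\mathfrak{b}} \nc{\fc}{\mathfrak{c}}
\nc{\fg}{\mathfrak{g}} \nc{\fh}{\mathfrak{h}} \nc{\fj}{\mathfrak{j}}
\nc{\fk}{\mathfrak{k}} \nc{\fl}{\mathfrak{l}} \nc{\fp}{\mathfrak{p}}
\nc{\fq}{\mathfrak{q}} \nc{\fu}{\mathfrak{u}}
\nc{\bA}{\mathbb{A}} \nc{\bC}{\mathbb{C}} \nc{\bG}{\mathbb{G}}
\nc{\bP}{\mathbb{P}} \nc{\bW}{\mathbb{W}} \nc{\bZ}{\mathbb{Z}}
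\nc{\Bun}{\mathrm{Bun}} \nc{\Nilp}{\mathcal{N}ilp}
\nc{\GL}{\mathrm{GL}} \nc{\SL}{\mathrm{SL}}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}}
\nc{\Aut}{\operatorname{Aut}} \nc{\Lie}{\operatorname{Lie}}
\nc{\Ext}{\operatorname{Ext}} \nc{\Prym}{\operatorname{Prym}}
\nc{\rk}{\operatorname{rk}}

\begin{document}
\title{Complete integrability of the Hitchin system for arbitrary integral models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a smooth affine group scheme with connected fibres and semisimple generic fibre over a complex projective curve $X$. We determine when the Hitchin map on $T^*\Bun_\cG$ is an integrable system. Suppose that $X$ has genus at least two, or that enough fibres of $\cG$ are solvable. Then the map is completely integrable if and only if the Lie algebra of each fibre of $\cG$ has minimal index. It is a Lagrangian fibration if and only if each group $\cG(\cO_x)$ has finitely many orbits on the flag variety. Its general fibres are proper if and only if $\cG$ is parahoric. In the integrable case, the components of a general fibre are trivial gerbes over commutative algebraic groups, which proves a conjecture of Baraglia, Kamgarpour and Varma. We also compute the dimension of the global nilpotent cone for every $\cG$ in every genus.
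\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hitchin system \cite{Hit} lives on the cotangent bundle of the stack of $G$-bundles on a curve, and much of the geometric Langlands program is built around it \cite{BD,Ngo}. Ramification is introduced by replacing $G$ with a group scheme over the curve. Baraglia, Kamgarpour and Varma \cite{BKV} treated parahoric group schemes with split, simple, simply connected generic fibre, in genus at least two. They showed that there are enough commuting Hamiltonians, that the Hitchin map is a Lagrangian fibration, and that its general fibres are gerbes over unions of abelian varieties.

Our aim is to find all group schemes for which these conclusions hold. The three conclusions turn out to single out three different classes, each defined by a local condition. We allow level structures of any depth, and the generic fibre need not be split, simple or simply connected. We work over $\bC$ throughout.

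\subsection{Integral models}
Let $X$ be a smooth connected projective curve of genus $g$, with function field $F$ and canonical bundle $\Omega$. Write $\cO_x\subset F_x$ for the completed local ring at $x$ and its fraction field. Let $G\neq1$ be a connected semisimple group over $F$, of absolute rank $\ell$. By an \emph{integral model} we mean a smooth affine group scheme $\cG\to X$ with connected fibres and generic fibre $G$. Put $K_x=\cG(\cO_x)$. Recall that the \emph{index} of a Lie algebra is the least dimension of a stabiliser in its coadjoint representation.

\begin{defe}
An integral model $\cG$ is
\begin{enumerate}
\item[(a)] of \emph{minimal index} if $\Lie(\cG_x)$ has index $\ell$ for every $x\in X$;
\item[(b)] \emph{spherical} if every $K_x$ has finitely many orbits on the set of Borel subgroups of $G$ defined over $F_x$;
\item[(c)] \emph{parahoric} if every $K_x$ is a parahoric subgroup of $G(F_x)$.
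\end{enumerate}
\end{defe}

We shall see that (c)$\Rightarrow$(b)$\Rightarrow$(a). The congruence subgroups of $\SL_2(\bC[\![t]\!])$ of level $t^r$, $r\geq2$, separate these classes. The group $\Gamma_0(t^r)$ is spherical but not parahoric, $\Gamma_1(t^r)$ has minimal index but is not spherical, and $\Gamma(t^r)$ does not have minimal index.

In \S\ref{ss:invariants} we attach two integers $c_x,m_x\geq0$ to $K_x$. Their sums $c(\cG)=\sum c_x$ and $m(\cG)=\sum m_x$ vanish exactly when (a), respectively (b), holds.

\subsection{Hitchin system of an integral model}
Let $\Bun_\cG$ be the stack of $\cG$-torsors and put $b=\dim\Bun_\cG$. Its cotangent stack $\cM=T^*\Bun_\cG$ classifies Higgs bundles $(\cE,\phi)$, where $\phi\in H^0(\ad^*\cE\otimes\Omega)$. Let $\fg=\Lie G$, and choose homogeneous generators $Q_1,\dots,Q_\ell$ of $F[\fg]^G$, of degrees $d_i$. For a large enough divisor $\Delta$, evaluating the $Q_i$ on $\phi$ by means of the Killing form gives the \emph{Hitchin map}
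\[
h:\cM\longrightarrow\bW=\bigoplus_iH^0(\Omega^{d_i}(\Delta)).
\]
Let $\cA$ be the closure of its image and $\Nilp=h^{-1}(0)$. We call $h$ \emph{completely integrable} if its components Poisson commute and $\dim\cA=b=\frac12\dim\cM$.

Let $Z_\cG$ be the finite group of sections of $\cG$ over $X$ which are central in $G$. Let $D$ be the reduced divisor of points at which the fibre of $\cG$ is solvable, and put $k=\deg D$. Our main theorem assumes
\begin{equation}\tag{$*$}\label{star}
2g+k\geq4,
\end{equation}
which is no restriction when $g\geq2$.

\begin{thm}\label{t:main}
Let $\cG$ be an integral model satisfying \eqref{star}. Then $\Bun_\cG$ is very good, the components of $h$ Poisson commute, $\cA$ is irreducible, and
\[
\dim\cA=b-c(\cG),\qquad\dim\Nilp=b+m(\cG).
\]
\begin{enumerate}
\item[(i)] The map $h$ is completely integrable if and only if $\cG$ has minimal index. In this case $h$ is smooth and of finite type over a dense open subset of $\cA$. Over this subset, each connected component of a fibre is isomorphic to $A\times BZ_\cG$, where $A$ is a connected commutative algebraic group on which the Hamiltonian vector fields are translation invariant.
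\item[(ii)] All fibres of $h$ are Lagrangian if and only if $\cG$ is spherical.
\item[(iii)] The general fibres of $h$ are proper if and only if $\cG$ is parahoric. In this case $h$ is proper over a dense open subset of $\cA$, and the groups $A$ are abelian varieties.
\end{enumerate}
\end{thm}

The product decomposition in (i) proves the conjecture, made in the last remark of \cite{BKV}, that the gerbe on a general fibre is trivial. For each pair $(g,k)$ violating \eqref{star}, there is a parahoric model for which the theorem fails (Remark \ref{r:sharp}). A good part of it nevertheless holds in every genus. Let $\cM^0\subset\cM$ be the open substack of Higgs bundles with finite automorphism group. It is smooth and symplectic of dimension $2b$, if non-empty.

\begin{thm}\label{t:anygenus}
For every $g$ and every integral model, $\dim\Nilp=b+m(\cG)$, and $\Nilp$ is isotropic if and only if $\cG$ is spherical.

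Suppose $\cG$ is spherical and let $\cM'$ be a connected component of $\cM^0$. Then $h|_{\cM'}$ is completely integrable and its non-empty fibres are Lagrangian. Each connected component of a very general fibre is a gerbe over a commutative algebraic group. This group is an abelian variety if $\cG$ is parahoric.
\end{thm}

The variety $\cA$ can be singular \cite{BK}, and the fibres can be disconnected. For spherical models a finite cover of $\cA$ removes both defects.

\begin{thm}\label{t:base}
Suppose that \eqref{star} holds, $\cG$ is spherical and $G$ is simply connected. Then $h|_{\cM^0}$ factors as a flat surjection $\cM^0\to\bA^b$ with connected general fibres, followed by a finite map $\bA^b\to\cA$.
\end{thm}

The proof of Theorem \ref{t:base} uses the recent preprint \cite{FC}. Theorems \ref{t:main} and \ref{t:anygenus} are independent of it.

\subsection{What was already known?}
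For constant groups, complete integrability goes back to Hitchin \cite{Hit} and Faltings \cite{Fal}; see \cite{Gin,BD} for the nilpotent cone and the very good property, and \cite{DP} for the gerbe. The work closest to ours is \cite{BKV}. Subsequently Wang \cite{Wan} studied parahoric models of split simply connected groups, also in low genus and in large characteristic. He describes the general fibres as torsors under Picard stacks attached to root stacks. Zelaci \cite{Zel} treated certain non-split groups of type $A$. Kydonakis and Zhao \cite{KZ} studied the Poisson moduli spaces of parahoric Higgs fields with arbitrary residues, following Markman \cite{Mar}. For parabolic subgroups of classical groups, the base has been described explicitly; see \cite{BK,WWW}.

Outside the parahoric case, Biswas, Logares and Pe\'on-Nieto \cite{BLP} considered Higgs bundles framed along a reduced divisor, and found that the Hitchin Hamiltonians can be too few. We know of no earlier criterion for general integral models. Our conditions have a finite dimensional prototype. A homogeneous space is spherical exactly when its cotangent bundle is multiplicity free \cite{Kno}, and for quasi-affine spaces this is detected by the index of an In\"on\"u--Wigner contraction \cite[\S2]{PY}.

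Several of our tools are borrowed. Borel reductions were applied to the nilpotent cone in \cite{Gin}. The computation of Hamiltonian vector fields follows \cite{Mar,BKV}, and twisting by torsors under centralisers follows \cite{Fal,DG,Ngo}. Our boundedness argument combines ideas from \cite{RR} and \cite{Nit}. Deducing smoothness of a quotient from simple connectedness is an idea of Panyushev, used also in \cite{Kno}. We need neither stability conditions nor non-abelian Hodge theory.

\section{Higgs bundles for integral models}

\subsection{Background from Lie theory}\label{ss:lie}
At a point $x$ we write $t$ for a uniformiser and $v$ for the valuation of $\overline{F}_x$ with $v(t)=1$. Let $n=\dim G$ and let $\kappa$ be the Killing form. Eigenvalues always refer to the adjoint representation. Let $\fk_x\subset\fg(F_x)$ be the Lie algebra of $\cG|_{\cO_x}$, and let $\fk_x^*$ be the dual lattice for $\kappa$. Since $\fk_x$ is closed under brackets, $\fk_x\subset\fk_x^*$.

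\subsubsection{Rational points}\label{sss:rational}
Over $F$ and over $F_x$, every homogeneous space of a connected linear algebraic group has a rational point \cite[III.2]{Ser}. Moreover, $G(F)$ is dense in any finite product of the groups $G(F_x)$ \cite{CTG}.

In particular $G$ is quasi-split, so $\fg$ is the twist of a complex semisimple Lie algebra $\fg_0$ by pinned automorphisms. These fix the principal $\mathfrak{sl}_2$-triple $(e_+,e_0,e_-)$ of the pinning, which therefore defines a homomorphism $\SL_2\to G$ over $F$. We fix a finite set $S\subset X$ outside which $\cG$ is the semisimple model given by the pinning. Note that $D\subset S$.

\subsubsection{Smooth models}\label{sss:models}
The closure in $\cG$ of a closed subgroup of $G$ is flat over $X$. It is thus smooth, as we are in characteristic zero, and its Lie algebra is a subbundle of $\Lie\cG$. A homomorphism between the generic fibres of smooth affine $\cO_x$-group schemes extends over $\cO_x$ if it maps $\cO_x$-points to $\cO_x$-points \cite[II, 1.7]{BT}.

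\subsubsection{Parahoric subgroups}\label{sss:parahoric}
Let $P\subset G(F_x)$ be parahoric, with Lie algebra $\fp$ and reductive quotient $L$. We use the following facts from \cite{BT}. The group $P$ has finitely many orbits on Borel subgroups, by the Iwasawa decomposition. Its group scheme contains a split torus whose generic fibre is a maximal split torus of $G_{F_x}$. The preimage in $P$ of a parabolic subgroup of $L$ is parahoric. The preimages of Borel subgroups are the Iwahori subgroups, and these are all conjugate.

We also use the description of $\fp$ by a grading; see \cite[\S4]{RY}. There is a $\bZ/e$-grading $\fg_0=\bigoplus\fg_0^{(i)}$ such that $\fg(F_x)$ is the algebra of Laurent series $\sum y_it^{i/e}$ with $y_i\in\fg_0^{(i)}$. Here $\fp$ is the part with $i\geq0$, and $\fp^+=\ker(\fp\to\Lie L)$ is the part with $i>0$. It follows that $t\fp^*=\fp^+$. In particular, the eigenvalues of elements of $\fp^*$ have valuation $>-1$.

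The bounded group $K_x$ fixes a point of the building. Since $\cG_x$ is connected, \S\ref{sss:models} shows that $K_x$ lies in a parahoric subgroup $P_x$. If $x\in D$, the image of $\cG_x$ in the reductive quotient lies in a Borel subgroup, so we may and do take $P_x$ to be an Iwahori subgroup. Gluing gives a parahoric model $\cP$ and a morphism $\cG\to\cP$ which is an isomorphism outside $S$.

\begin{lem}\label{l:criterion}
The group $K_x$ is parahoric if and only if $t\fk_x^*\subset\fk_x$.
\end{lem}

\begin{proof}
We drop the subscript $x$. Necessity was noted above. If $t\fk^*\subset\fk$, then $\fp^+=t\fp^*\subset t\fk^*\subset\fk\subset\fp$. Thus $\fh=\fk/\fp^+$ is the Lie algebra of the image of $K$ in $L$, and $\fh^\perp=t\fk^*/\fp^+\subset\fh$. The form on $\Lie L$ is the trace form of a faithful representation. Its kernel on the algebraic subalgebra $\fh$, namely $\fh^\perp$, is therefore the Lie algebra of the unipotent radical.

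By the Borel--Tits theorem \cite{BoT}, there is a parabolic subalgebra $\fq\supset\fh$ whose nilpotent radical $\fq^\perp$ contains $\fh^\perp$. Hence $\fq=\fh$. So $K$ lies in a parahoric subgroup with the same Lie algebra. The map between the two group schemes is \'etale and birational, hence an open immersion. It is surjective because the fibres are connected.
\end{proof}

\subsection{Two local invariants}\label{ss:invariants}
\subsubsection{The invariant $c_x$}
For $\gamma\in\fk_x^*$, consider the alternating form $\kappa(\gamma,[\,\cdot\,,\cdot\,])$ on $\fk_x$. Its principal Pfaffians of size $n-\ell$ are polynomials in $\gamma$ with coefficients in $\cO_x$, not all zero. Define $c_x$ to be the largest integer such that $t^{c_x}$ divides all these polynomials. Then $c_x=0$ if and only if $\fk_x/t\fk_x$ has index $\ell$.

Dividing the Pfaffians by $t^{c_x}$ and reducing modulo $t$, we obtain equations for a proper closed $\cG_x$-stable cone $\Xi_x\subset\fk_x^*/t\fk_x^*$. For $x\notin S$ we have $c_x=0$, and $\Xi_x$ is the set of irregular elements, of codimension three. The normal form of alternating forms over $\cO_x$ shows that
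\begin{equation}\label{eq:length}
\text{the torsion of }\fk_x^*/[\fk_x,\gamma]\text{ has length }2c_x\quad\text{if }(\gamma\bmod t)\notin\Xi_x.
\end{equation}

\subsubsection{The invariant $m_x$}
Let $\Pi_x$ be the set of $K_x$-orbits of Borel subalgebras of $\fg(F_x)$. Call two Borel subalgebras \emph{$N$-close} if their intersections with $\fk_x$ agree modulo $t^N\fk_x$.

For large $N$, any two $N$-close Borel subalgebras lie in the same orbit. Indeed, let $K'\subset K_x$ be an open normal subgroup of $P_x$, and let $\fb_1,\dots,\fb_r$ represent the $P_x$-orbits. The orbits $K'\fb_i$ are open, so each contains all subalgebras $N_0$-close to $\fb_i$, for some $N_0$. Since $P_x$ is bounded, it takes $N$-close pairs to $N_0$-close pairs when $N$ is large. The assertion follows because $K'$ is normal.

Borel subalgebras are the $\cO_x$-points of a closed subscheme of a Grassmannian of $\fk_x$. Their reductions modulo $t^N$ form a constructible set, by Greenberg's theorem \cite{Gre}. Thus $\Pi_x$ is the set of orbits of the algebraic group $\cG(\cO_x/t^N)$ on this set. By Rosenlicht's theorem, the set is a finite disjoint union of stable subvarieties which have geometric quotients. We identify $\Pi_x$ with the disjoint union of the quotients and put
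\[
m_x=\dim\Pi_x.
\]
Other choices change $\Pi_x$ by a bijection with constructible graph, so $m_x$ is well defined. It vanishes if and only if $\Pi_x$ is finite. For $x\notin S$, the set $\Pi_x$ is a point.

\subsubsection{Examples}
Let $G_0$ be a complex semisimple group and $\cO=\bC[\![t]\!]$. The groups below come from integral models, obtained from $G_0\times X$ by dilatation.

(1) Let $K$ be the preimage in $G_0(\cO)$ of a connected closed subgroup $H\subset G_0$. Then $\Pi_x$ is the set of $H$-orbits on the flag variety of $G_0$. So $K$ is spherical exactly when $H$ is a spherical subgroup, for instance a maximal unipotent or a symmetric subgroup.

(2) Let $\Gamma_0(t^r)\subset\SL_N(\cO)$ be the stabiliser of a point of $\bP^{N-1}(\cO/t^r)$. Then $\Pi_x$ is the set of orbits of the upper triangular group on $\bP^{N-1}(\cO/t^r)$. The diagonal torus already has finitely many orbits, so $\Gamma_0(t^r)$ is spherical for all $r$. By Lemma \ref{l:criterion} it is not parahoric for $r\geq2$.

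(3) Let $\Gamma_1(t^r)\subset\SL_2(\cO)$ be the stabiliser of a primitive vector modulo $t^r$. Its Lie algebra has basis $e_+,t^re_0,t^re_-$ and is non-abelian modulo $t$. So $c_x=0$. The set $\Pi_x$ consists of the orbits of the upper triangular group on primitive vectors $(y_1,y_2)$ modulo $t^r$. There is one orbit with $y_2$ a unit and one with $y_2=0$. Those with $0<v(y_2)=j<r$ are classified by the unit $y_1y_2/t^j$ modulo $t^{\min(j,r-j)}$. Hence $m_x=\lfloor r/2\rfloor$.

(4) For the principal congruence subgroup $\Gamma(t^r)\subset\SL_2(\cO)$, the definitions give $c_x=m_x=r$.

\subsection{Torsors and Higgs bundles}\label{ss:torsors}
The stack of torsors under a smooth affine group scheme over $X$ is smooth and locally of finite type \cite[Proposition 1]{Hei}. Its dimension at $\cE$ is $-\chi(\ad\cE)$. For $\cG$ this number is the constant $b$, as $G$ has no characters.

There is a closed embedding $\cG\to\GL(\cV)$, for a vector bundle $\cV$, with quasi-affine quotient \cite[Proposition 1.3]{PR}, \cite[\S2]{Hei}. Reductions to $\cG$ are sections of a quasi-affine $X$-scheme, so $\Bun_\cG\to\Bun_{\GL(\cV)}$ is of finite type.

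By \S\ref{sss:rational}, every $\cG$-torsor is generically trivial. It is therefore obtained by gluing from elements $g_x\in G(F_x)$, almost all in $K_x$. Its Higgs fields are the $\fg$-valued rational one-forms $\phi$ such that
\begin{equation}\label{eq:adelic}
\phi/dt\in\Ad(g_x)\fk_x^*\qquad\text{for all }x.
\end{equation}
We call $\phi$ regular, semisimple or nilpotent if it is so at the generic point of $X$.

A \emph{chart} is a smooth map $U\to\Bun_\cG$ from an irreducible affine variety. Countably many charts cover $\Bun_\cG$. The transpose of the Kodaira--Spencer map embeds $\cM_U=\cM\times_{\Bun_\cG}U$ as a closed cone in $T^*U$. A substack of $\cM$ is isotropic if its preimage in each $T^*U$ is isotropic. It is Lagrangian if it also has pure dimension $b$.

\subsection{Models of tori}\label{ss:tori}
Let $J\subset G$ be a torus with cocharacter lattice $\Lambda$, split by a connected Galois cover $\pi:\tilde X\to X$ with group $\Gamma$. The $\Gamma$-invariants in the Weil restriction of $\Lambda\otimes\bG_m$ form a smooth model $\cJ^\flat$ of $J$. Its $\cO_x$-points are the maximal bounded subgroup of $J(F_x)$, so every smooth affine model $\cJ$ of $J$ maps to it. Its Lie algebra is $\fj^\flat=(\Lambda\otimes\pi_*\cO_{\tilde X})^\Gamma$. Thus $H^0(\fj^\flat)=0$ if and only if $J$ is anisotropic.

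Expanding in fractional powers of $t$ as in \S\ref{sss:parahoric}, we see that $\fj_x^\flat$ consists of the elements of $\Lie J(F_x)$ whose eigenvalues have valuation $\geq0$. Its dual lattice consists of those whose eigenvalues have valuation $>-1$.

Let $\Prym(\cJ)$ denote the neutral component of $\Bun_\cJ$.

\begin{lem}\label{l:gerbe}
If $\cJ(X)$ is finite, then $\Prym(\cJ)\simeq A_\cJ\times B\cJ(X)$ for a connected commutative algebraic group $A_\cJ$.
\end{lem}

\begin{proof}
For general $y\in X$, the fibre $T=\cJ_y$ is a torus into which $\cJ(X)$ injects. Torsors trivialised at $y$ have no automorphisms, so they form a commutative group scheme. Let $R$ be its neutral component. Changing the trivialisation gives a homomorphism $T\to R$ with kernel $\cJ(X)$, and $\Prym(\cJ)=[R/T]$. This is a $\cJ(X)$-gerbe over the cokernel $A=A_\cJ$.

Multiplication by $N\geq1$ is an isogeny of $A$, and $\Ext(A[N],\bG_m)=0$ in the category of commutative algebraic groups. So $\Ext(A,\bG_m)$ is divisible, and $\Ext(A,T)\to\Ext(A,T/\cJ(X))$ is onto. Hence $R=R'/\cJ(X)$ for an extension $R'$ of $A$ by $T$. The map $A=[R'/T]\to[R/T]$ is a section of the gerbe.
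\end{proof}

\section{The global nilpotent cone and very good stacks}

\subsection{Dimension of the global nilpotent cone}
In this subsection $g$ and $k$ are arbitrary. A \emph{Borel subbundle} of $\ad\cE$ is a subbundle $\fb$ whose generic fibre is a Borel subalgebra. It determines a point of $\Pi=\prod_{x\in S}\Pi_x$, which we call its \emph{position}. The generic fibre of its annihilator $\fb^\perp\subset\ad^*\cE$ is the nilpotent radical.

\begin{lem}\label{l:KS}
Consider a family of pairs $(\cE,\fb)$ of constant position over a smooth variety $T$. Then the Kodaira--Spencer classes of $\cE$ lie in the image of $H^1(\fb)\to H^1(\ad\cE)$.
\end{lem}

\begin{proof}
A tangent vector to $T$ gives a class in $\mathbb H^1$ of the complex $\ad\cE\to\mathcal{H}om(\fb,\ad\cE/\fb)$. The kernel of this map of sheaves is $\fb$, since Borel subalgebras are self-normalising. Let $\cQ$ be the cokernel. It suffices to show that the image of the class in $H^0(\cQ)$ vanishes.

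Fix $x\in X$ and $N\geq1$. \'Etale locally on $T$, trivialise $\cE$ along $Nx$. Then $\fb\bmod t^N$ gives a map from $T$ into a single orbit of $\cG(\cO_x/t^N)$. As $T$ is reduced, its derivative is tangent to the orbit. So our section lies in $t^N\cQ_x$. This holds for all $x$ and $N$, so the section is zero.
\end{proof}

For a chart $U$, let $N_U\subset T^*U$ be the preimage of $\Nilp$.

\begin{thm}\label{t:nilp}
We have $\dim\Nilp=b+m(\cG)$. If $\cG$ is spherical, the Liouville form vanishes on every smooth subvariety of every $N_U$. Consequently $\Nilp$ is isotropic if and only if $\cG$ is spherical.
\end{thm}

\begin{proof}
We must show that $\sup_U(\dim N_U-\dim U)=\dim\Pi$.

Let $Z\subset N_U$ be a smooth irreducible subvariety. A nilpotent element of $\fg$ lies in the nilpotent radical of its Jacobson--Morozov parabolic, which contains a Borel subalgebra defined over $F$. So each point of $Z$ admits a Borel subbundle with $\phi\in H^0(\fb^\perp\otimes\Omega)$. Such subbundles are parametrised by countably many subvarieties of relative Quot schemes, and one of these dominates $Z$. We thus find an \'etale map $T\to Z$, with $T$ irreducible, and a family of such subbundles over $T$. After a further \'etale localisation, the position is a morphism $T\to\Pi$ with smooth fibres.

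By Lemma \ref{l:KS}, the Liouville form vanishes on these fibres. They are therefore isotropic, of dimension at most $\dim U$. Hence $\dim Z\leq\dim U+\dim\Pi$. If $\Pi$ is finite there is only one fibre, and the Liouville form vanishes on $Z$.

For the opposite inequality, fix $\varpi\in\Pi$. By weak approximation, there is a Borel subgroup $B\subset G$ whose closure $\cB\subset\cG$ has Lie algebra of position $\varpi$. Every $\cB$-torsor gives a pair $(\cE,\fb)$ of position $\varpi$. Let $\cY_\varpi$ be the stack of $\cB$-torsors with $H^1(\fb^\perp\otimes\Omega)=0$, equipped with a regular nilpotent $\phi\in H^0(\fb^\perp\otimes\Omega)$. It is open in a vector bundle over an open substack of $\Bun_\cB$. So it is smooth of dimension
\[
-\chi(\fb)-\chi(\ad\cE/\fb)=b.
\]
It is also non-empty. Let $\lambda:\bG_m\to B$ be the sum of the positive coroots, and reglue the trivial $\cB$-torsor at a point $y$ by $\lambda(t)^{-r}$. This twists the $j$-th graded piece of the height filtration of $\fb^\perp$ by $\cO(2jry)$, for each $j\geq1$. For large $r$, the bundle $\fb^\perp\otimes\Omega$ has no $H^1$ and is globally generated. A general section is then regular nilpotent.

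A regular nilpotent element lies in only one Borel subalgebra, and a $\cB$-reduction is the closure of its generic fibre. So $\cY_\varpi\times_{\Bun_\cG}U\to N_U$ is injective on points. On the regular locus of $N_U$ the position is a well defined function, and its graph is constructible by the first part of the proof. Let $\Pi_U\subset\Pi$ be the constructible set where its fibre has dimension at least $\dim U$. We have shown that the sets $\Pi_U$ cover $\Pi$ as $U$ runs through a countable atlas. One of them has dimension $\dim\Pi$, and then $\dim N_U\geq\dim U+\dim\Pi$.
\end{proof}

\subsection{The stack of torsors is very good}
Following \cite[\S1.1]{BD}, the stack $\Bun_\cG$ is \emph{very good} if, for all $d>0$, the locus where $\dim\Aut\cE=d$ has codimension greater than $d$. Let $\Bun_\cG^0$ be the open substack where $\Aut\cE$ is finite. If $\Bun_\cG$ is very good, then $\cM$ is reduced of pure dimension $2b$ and $T^*\Bun^0_\cG$ is dense in it. The irreducible components of $\cM$ are then the preimages of the connected components of $\Bun_\cG$.

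\begin{lem}\label{l:weights}
Assume \eqref{star}. Let $H\subset\Aut\cE$ be a diagonalisable subgroup, and let $\fu\subset\ad\cE$ be the sum of its non-trivial weight subbundles. Then $h^1(\fu)\geq h^0(\fu)+\rk\fu$.
\end{lem}

\begin{proof}
The form $\kappa$ is generically non-degenerate on $\fu$. At $x\in D$, the group $H$ acts through a connected solvable group. The fibre of $\fu$ lies in the Lie algebra of its unipotent radical, on which $\kappa$ vanishes. So $\fu$ injects into $\fu^*(-D)$, and $\deg\fu\leq-\frac k2\rk\fu$. By Riemann--Roch, $-\chi(\fu)\geq(g-1+\frac k2)\rk\fu\geq\rk\fu$.
\end{proof}

\begin{thm}\label{t:verygood}
Assume \eqref{star}. Then $\Bun_\cG$ is very good, and a general torsor has automorphism group $Z_\cG$.
\end{thm}

\begin{proof}
The map $\Bun_\cG\to\Bun_\cP$ is surjective on tangent spaces, hence smooth, and it is injective on automorphism groups. For the first assertion we may therefore assume $\cG=\cP$, so that $\cG$ is spherical.

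Let $Z$ be a smooth irreducible subvariety of a chart, on which $\fa=H^0(\ad\cE)$ has constant dimension $d>0$. At a general point of $Z$, two kinds of Higgs fields are conormal to $Z$.
\begin{enumerate}
\item The fields $[s,\psi]$, where $s\in\fa$ and $\psi$ is any Higgs field. Indeed, $s$ extends along $Z$, so $[\alpha,s]=0$ for every Kodaira--Spencer class $\alpha$ tangent to $Z$.
\item All nilpotent Higgs fields. Indeed, a component of $N_U|_Z$ which dominates $Z$ is generically smooth over $Z$, and the Liouville form vanishes on it by Theorem \ref{t:nilp}.
\end{enumerate}

Let $H$ be a maximal torus of the affine algebraic group $\Aut\cE$, of dimension $r$. Write $\ad\cE=\fl\oplus\fu$, where $\fl$ is the part fixed by $H$. Then $H^0(\fl)$ is the Lie algebra of a Cartan subgroup. So it equals $\Lie H\oplus\fa_0$, where $\fa_0$ consists of nilpotent elements, and
\[
d=h^0(\fu)+r+\dim\fa_0.
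\]
The weights of $H$ on $\fu$ span a lattice of rank $r$ and come in opposite pairs, so $\rk\fu\geq2r$. By (1) the space $H^0(\fu^*\otimes\Omega)$ is conormal. By Lemma \ref{l:weights} its dimension is at least $h^0(\fu)+2r$.

For $s\in\fa_0$, the functional $\kappa(s,\cdot\,)$ vanishes along $D$, by Lie's theorem. So $s\xi$ is a nilpotent Higgs field in $H^0(\fl^*\otimes\Omega)$ for each $\xi\in H^0(\Omega(D))$. By \eqref{star} there are two independent such forms $\xi_1,\xi_2$, and $\fa_0\xi_1+\fa_0\xi_2$ is conormal by (2). If $\fa_0\neq0$, this space has dimension greater than $\dim\fa_0$, since multiplication by $\xi_1/\xi_2$ has no eigenvector. As $d>0$, either $r>0$ or $\fa_0\neq0$. Adding the two contributions gives $\operatorname{codim}Z>d$.

Now let $\cG$ be arbitrary. An automorphism $\sigma$ of a general point of the smooth Deligne--Mumford stack $\Bun_\cG^0$ acts trivially on the tangent space $H^1(\ad\cE)$. Lemma \ref{l:weights}, applied to $H=\langle\sigma\rangle$, gives $\fu=0$. So $\sigma$ is central.
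\end{proof}

\section{Poisson commutativity and Lagrangian fibrations}

\subsection{Hamiltonian vector fields}
Let $p=(\cE,\phi)$, and let $C$ be the complex $[\phi,\cdot\,]:\ad\cE\to\ad^*\cE\otimes\Omega$ in degrees $0$ and $1$. Write $\fc$ for its kernel. The cokernel is an extension of $\fc^*\otimes\Omega$ by a torsion sheaf, whose length we denote by $2\delta(p)$.

The point $p$ lies in $\cM^0$ if and only if $H^0(\fc)=0$. In that case $\cM$ is smooth at $p$, the tangent space $T_p=\mathbb H^1(C)$ has dimension $2b$, and the symplectic form $\omega$ is given by Serre duality \cite[\S4.1]{BKV}. Let $\bar\tau\in H^0(\fc^*\otimes\Omega)$ be the image of $\tau\in T_p$. The map $\tau\mapsto\bar\tau$ is dual to the natural map $H^1(\fc)\to T_p$. By a \emph{Hamiltonian vector} we mean the value at $p$ of the Hamiltonian vector field of a linear function on $\bW$.

\begin{thm}\label{t:poisson}
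For $p\in\cM^0$, the space $H^1(\fc)$ is an isotropic subspace of $T_p$ of dimension $b-\delta(p)$. It contains the Hamiltonian vectors, and consists of them if $\phi$ is regular. In particular, the components of $h$ Poisson commute on $\cM^0$.
\end{thm}

\begin{proof}
The sequence $0\to H^1(\fc)\to T_p\to H^0(\mathcal H^1(C))\to0$ and Serre duality give $2b=2h^1(\fc)+2\delta(p)$. They also show that $\bar\tau=0$ for $\tau\in H^1(\fc)$, which means that $H^1(\fc)$ is isotropic.

The differential of $Q_i$ at $\phi$ is a map $\ad^*\cE\otimes\Omega\to\Omega^{d_i}(\Delta)$ which kills $[\phi,\ad\cE]$. Transposing, we get a map
\begin{equation}\label{eq:gradient}
\bigoplus_i\Omega^{1-d_i}(-\Delta)\longrightarrow\fc.
\end{equation}
The induced map $\bW^*\to H^1(\fc)\subset T_p$ is the transpose of $dh$, so its image is the set of Hamiltonian vectors. If $\phi$ is regular, then \eqref{eq:gradient} is generically an isomorphism \cite{Kos}, hence surjective on $H^1$.
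\end{proof}

\subsection{Lagrangian fibrations}

\begin{thm}\label{t:lagrangian}
Let $\cG$ be spherical. Let $\cM'$ be a connected component of $\cM^0$ or, if \eqref{star} holds, of $\cM$. Then $h(\cM')$ has dimension $b$, and the non-empty fibres of $h|_{\cM'}$ are Lagrangian.
\end{thm}

\begin{proof}
On $\cM_U$, the local dimension of the fibres of $h$ is upper semicontinuous and invariant under scaling. Scaling to zero and applying Theorem \ref{t:nilp}, we see that all fibres of $h$ have dimension at most $b$. So $\dim h(\cM')\geq b$. By Theorem \ref{t:poisson}, $dh$ has rank at most $b$ on $\cM^0$, and its kernel is Lagrangian where the rank is $b$. Thus $\dim h(\cM')=b$.

Choose a finite map from the closure of $h(\cM')$ to $\bA^b$. Let $V\subset T^*U$ be an irreducible component of the preimage of $\cM'$. The fibres of $V\to\bA^b$ have pure dimension $\dim U$, and the general fibre is isotropic. Let $Z$ be a component of any fibre. Take a general line through its image, with coordinate $z$ vanishing there. For dimension reasons, every component of the preimage of this line dominates the line. Let $Y$ be the normalisation of a component containing $Z$. Then $\omega\wedge dz=0$ on the smooth locus of $Y$. Near a general point of a divisor lying over $Z$ we can write $z=w^e$, where $w$ is a local equation of the divisor. Hence $\omega\wedge dw=0$, and $\omega$ vanishes on the divisor. So $Z$ is isotropic.
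\end{proof}

Theorems \ref{t:nilp} and \ref{t:lagrangian} prove Theorem \ref{t:main}(ii).

\subsection{Dimension of the base}
In this subsection we assume \eqref{star}. To compute the rank of $dh$, we must know that a general Higgs field takes general values at the points of $S$. By analogy with rational curves, call a Higgs bundle \emph{free} if $\phi$ is regular semisimple and $H^0(\fc(x))=0$ for all $x\in X$. This is an open condition, since $H^0(\fc(x))=\mathbb H^0(C(x))$ and $X$ is proper.

\begin{lem}\label{l:free}
Free Higgs bundles exist.
\end{lem}

\begin{proof}
By \eqref{star}, the line bundle $\Omega^2(D)$ has degree $4g-4+k\geq2g$, so it has no base points. Choose a section $q$ with simple zeros, none of them in $S$. For a non-zero rational one-form $\eta$, put $\phi=\eta\,e_++(q/\eta)\,e_-$. Regular semisimple elements of $\mathfrak{sl}_2(F_x)$ with equal determinants are conjugate under $\SL_2(F_x)$, by \S\ref{sss:rational}. We use this to choose the elements $g_x$ in \eqref{eq:adelic}. Below, $\epsilon$ denotes a unit of $\cO_x$.

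At a zero of $q$, conjugate $\phi/dt$ to $e_++\epsilon te_-\in\fk_x=\fg_0[\![t]\!]$.

At $x\in D$, let $u$ be a root of $t$ such that $G$ splits over $\bC(\!(u)\!)$. Up to conjugacy, $\fp_x$ consists of the Galois invariant elements of $\fg_0[\![u]\!]$ whose constant term lies in the Borel subalgebra containing $e_+$. Conjugate $\phi/dt$ to $t^{-1}(e_++\epsilon te_-)$, which lies in $t^{-1}\fp_x^+=\fp_x^*\subset\fk_x^*$.

At any other point, $\phi/dt$ is conjugate to $\epsilon e_0$. Since $e_0$ is the derivative of a cocharacter, this has a conjugate in $\fp_x\subset\fk_x^*$. We can take $g_x=1$ for almost all $x$, and so obtain a Higgs bundle.

There are $4g-4+2k\geq4$ points of the first two kinds. At each of them, $\fc_x$ lies in the centraliser of $\gamma=e_++\epsilon te_-$ in $\fg_0[\![u]\!]$, where $u=t$ in the first case. As $e_+$ is regular, this centraliser is spanned over $\bC[\![u]\!]$ by the gradients at $\gamma$ of the basic invariants of $\fg_0$ \cite{Kos}. The gradients are homogeneous of positive degree, and $\gamma$ is conjugate to $\sqrt{\epsilon t}\,e_0$. So the eigenvalues of elements of $\fc_x$ have valuation at least $1/2$. At all other points they have valuation at least $0$.

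Now let $y\in X$ and $s\in H^0(\fc(y))$. If the $j$-th coefficient of the characteristic polynomial of $\ad s$ were non-zero for some $j\geq1$, its divisor would have degree at least $4\cdot\frac j2-j>0$. This is impossible for a rational function. So $s$ is nilpotent. It is also semisimple, hence zero.
\end{proof}

\begin{lem}\label{l:components}
Free Higgs bundles are dense in $\cM$, and every component of $\cM$ has dense image in $\cA$. In particular $\cA$ is irreducible.
\end{lem}

\begin{proof}
Let $(\cE,\phi)$ be a Higgs bundle with $\phi$ regular semisimple, and let $\cE'$ be any torsor. By weak approximation, $\cE'$ is obtained by regluing $\cE$ at finitely many points $y\notin S$ at which $\phi(y)$ is regular semisimple. Near such a point, the centraliser $J$ of $\phi$ is a maximal torus over $\cO_y$. So $J(F_y)$ meets every connected component of the affine Grassmannian. Regluing by suitable elements of the groups $J(F_y)$ therefore gives a Higgs bundle over the component of $\cE'$, with the same sheaf $\fc$ and the same image under $h$. The assertions now follow from Lemma \ref{l:free} and Theorem \ref{t:verygood}.
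\end{proof}

Let $\cY$ be the total space of $(\Lie\cG)^*\otimes\Omega$.

\begin{lem}\label{l:avoid}
Let $\Xi\subset\cY$ be a closed $\cG$-stable subset of codimension at least two. Then a general Higgs field takes no value in $\Xi$.
\end{lem}

\begin{proof}
Consider the evaluation map $\cM^0\times X\to[\cY/\cG]$ between smooth stacks over $X$. At $(p,x)$ its differential along the fibres is $\mathbb H^1(C)\to\mathbb H^1(C|_x)$. The cokernel embeds in $\mathbb H^2(C(-x))=H^0(\fc(x))^*$. So the map is smooth on the free locus. There the preimage of $\Xi$ has codimension at least two, and cannot dominate a component of $\cM^0$.
\end{proof}

\begin{thm}\label{t:dimA}
We have $\dim\cA=b-c(\cG)$. Thus $h$ is completely integrable if and only if $\cG$ has minimal index.
\end{thm}

\begin{proof}
Apply Lemma \ref{l:avoid} to the union of the cones $\Xi_x$. By \eqref{eq:length}, a general Higgs bundle has $\delta=c(\cG)$. By Theorem \ref{t:poisson}, the rank of $dh$ there is $b-c(\cG)$.
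\end{proof}

Comparing with Theorem \ref{t:lagrangian}, we see that spherical models have minimal index. This local statement does not need \eqref{star}, which can be arranged by adding Iwahori points.

\section{General fibres and properness}

\subsection{Linearisation of the flows}
In this subsection $g$ and $k$ are again arbitrary. Let $\cM'$ be a connected component of $\cM^0$, and let $\cA'$ be the closure of its image.

The characteristic polynomial $f_a$ of $\ad\phi$ depends only on $a=h(\cE,\phi)$. Its roots, the eigenvalues of $\phi$, are multivalued one-forms on $X$, with poles only over $S$. Choose a smooth dense open $\cU'\subset\cA'$ on which the multiplicities of the roots are constant. Shrink it so that the union of $\cU'\times S$ with the locus where distinct roots meet is \'etale over $\cU'$. Near any point of $\cU'\times X$, each root then has a Puiseux expansion
\begin{equation}\label{eq:puiseux}
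\sum_j\lambda_j(a)\,\bigl(t-t_0(a)\bigr)^{j/e}\,dt
\end{equation}
with $\lambda_j$ and $t_0$ holomorphic. Near points of $S$ we have $t_0=0$, and elsewhere only $j\geq0$ occurs.

For $p=(\cE,\phi)$, let $\cC\subset\underline{\Aut}(\cE)$ be the closure of the generic centraliser of $\phi$. Its Lie algebra is $\fc$. Let $\phi=\phi_s+\phi_n$ be the Jordan decomposition, and let $J$ be the connected centre of the centraliser of $\phi_s$. The closure $\cJ$ of this torus is a central subgroup scheme of $\cC$. Put $\fj=\Lie\cJ$. If $\phi$ is regular semisimple, then $\cJ=\cC$.

\begin{lem}\label{l:eigen}
Let $p\in\cM'$ lie over $\cU'$.
\begin{enumerate}
\item[(i)] The image of $H^1(\fj)\to T_p$ contains the Hamiltonian vectors.
\item[(ii)] If $\cG$ is parahoric, this map kills the kernel of $H^1(\fj)\to H^1(\fj^\flat)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\tau\in T_p$, let $\tau_\fj\in H^0(\fj^*\otimes\Omega)$ be the restriction of $\bar\tau$. Using $\kappa$, we regard it as a rational one-form with values in $\Lie J$.

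Choose an analytic arc through $p$ tangent to $\tau$, and work near a general point of $X$. The multiplicities of the eigenvalues are constant, so $\phi_s$ varies holomorphically, with centraliser of constant type. We can therefore trivialise the family so that this centraliser is a fixed Levi subalgebra $\fl$. Then $\phi_s$ stays in the centre of $\fl$, while $\phi_n$ stays in $[\fl,\fl]$, which is orthogonal to the centre. Since $\bar\tau=\kappa(\dot\phi,\cdot\,)|_\fc$, we get $\tau_\fj=\dot\phi_s$. As $Q_i(\phi)=Q_i(\phi_s)$, the equation $\tau_\fj=0$ implies $dh(\tau)=0$. This is dual to (i).

By analytic continuation, the eigenvalues of $\tau_\fj$ are everywhere the derivatives of the series \eqref{eq:puiseux} along the arc. If $\cG$ is parahoric, the exponents at points of $S$ are greater than $-1$, and differentiation does not lower them because $t_0=0$. At other points the exponents are non-negative, so those of the derivative are again greater than $-1$. By \S\ref{ss:tori}, $\tau_\fj$ lies in $H^0((\fj^\flat)^*\otimes\Omega)$. This is dual to (ii).
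\end{proof}

\begin{thm}\label{t:fibres}
Suppose $\dim\cA'=b$. Let $a\in\cU'$, and let $Y$ be a connected component of $h^{-1}(a)\cap\cM'$ along which $dh$ has rank $b$.
\begin{enumerate}
\item[(i)] The stack $Y$ is a gerbe over a connected commutative algebraic group $A$, on which the Hamiltonian vector fields are translation invariant.
\item[(ii)] If $\cG$ is parahoric, then $A$ is an abelian variety.
\item[(iii)] If $p\in Y$ has regular semisimple Higgs field, then $Y\simeq\Prym(\cJ)\simeq A\times B\Aut(p)$.
\end{enumerate}
\end{thm}

\begin{proof}
The stack $Y$ is smooth. By Theorem \ref{t:poisson}, its tangent space at each point is $H^1(\fc)$ and consists of Hamiltonian vectors.

Fix $p=(\cE,\phi)\in Y$. Twisting $p$ by $\cC$-torsors gives a morphism $\iota:\Bun_\cC\to h^{-1}(a)$, $\cF\mapsto(\cE_\cF,\phi_\cF)$. The torsor $\cF$ is the closure in $\underline{\mathrm{Isom}}(\cE,\cE_\cF)$ of the scheme of generic isomorphisms taking $\phi$ to $\phi_\cF$. So $\iota$ is fully faithful on $\bC$-points. At a point of $\iota^{-1}(Y)$, its differential is the inclusion of the space $H^1(\fc)$ of the twisted Higgs bundle. Hence $\iota^{-1}(Y)\to Y$ is \'etale, and thus an open immersion.

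As $\cJ$ is central in $\cC$, the group stack $\Prym(\cJ)$ acts on $\Bun_\cC$. Twisting by a $\cJ$-torsor does not change $\cC$, $\cJ$, or the automorphism group $\cC(X)$. So the orbit of $p$ lies in $Y$. The orbit map is smooth by Lemma \ref{l:eigen}(i), so the orbit is open. These orbits partition $Y$ as $p$ varies. Therefore $Y$ is a single orbit, and $\iota^{-1}(Y)\simeq Y$.

By homogeneity the inertia stack of $Y$ is flat, so $Y$ is a gerbe over an algebraic space $A$. The group $A_\cJ$ of Lemma \ref{l:gerbe} acts transitively on $A$, which identifies $A$ with a quotient of $A_\cJ$. The map \eqref{eq:gradient} is unchanged by twisting, so the Hamiltonian vector fields are invariant. This proves (i). Part (iii) is the case $\cJ=\cC$, combined with Lemma \ref{l:gerbe}.

In the notation of \S\ref{ss:tori}, the map $\cJ\to\cJ^\flat$ induces a homomorphism $\nu:A_\cJ\to\Lambda\otimes\mathrm{Pic}^0(\tilde X)$. Its differential is $H^1(\fj)\to H^1(\fj^\flat)\subset\Lambda\otimes H^1(\cO_{\tilde X})$. If $\cG$ is parahoric, Lemma \ref{l:eigen}(ii) shows that $A$ is a quotient of $A_\cJ/(\ker\nu)^\circ$, which is an abelian variety.
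\end{proof}

\begin{proof}[Proof of Theorem \ref{t:anygenus}]
Cover $\cM'$ by countably many open substacks of finite type and apply generic smoothness to each. The result then follows from Theorems \ref{t:nilp}, \ref{t:poisson}, \ref{t:lagrangian} and \ref{t:fibres}.
\end{proof}

\subsection{The elliptic locus}
Since $\cM$ is not of finite type, passing from very general to general fibres requires a boundedness statement. Call a Higgs bundle \emph{elliptic} if $\phi$ is regular semisimple and its centraliser $J$ is anisotropic over $F$. Elliptic Higgs bundles lie in $\cM^0$, because $\fc\subset\fj^\flat$. An elliptic $\phi$ lies in no proper parabolic subalgebra defined over $F$. Otherwise the determinant on the nilpotent radical would give a non-trivial character of $J$.

\begin{lem}\label{l:elliptic}
The elliptic Higgs bundles form the preimage of an open subset $\cA^{\mathrm{ell}}\subset\cA$. This subset is non-empty if \eqref{star} holds.
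\end{lem}

\begin{proof}
Let $L$ be one of the finitely many proper standard Levi subgroups of $G$ over $F$, with Lie algebra $\fl$. After trivialising $\Omega$ generically, points of $\bW$ are $F$-points of $\fg/\!/G$. The map $\fl/\!/L\to\fg/\!/G$ is finite, so their lifts to $F$-points of $\fl/\!/L$ have bounded poles. These lifts therefore form an affine variety $\bW_L$. The map $\bW_L\to\bW$ is equivariant for contracting $\bG_m$-actions, and only the origin maps to the origin. So it is finite, and has closed image.

Let $\phi$ be regular semisimple with invariants $a$. If $J$ is isotropic, then $\phi$ is conjugate into some $\fl$, so $a$ lifts to $\bW_L$. Conversely, suppose $a$ lifts. The fibre of $\fl\to\fl/\!/L$ over the lift is a homogeneous space, so it has an $F$-point. The centraliser of this point contains the centre of $L$ and is isomorphic to $J$. Hence $J$ is isotropic. This proves the first assertion.

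By \eqref{eq:adelic}, the image of the Hitchin map of $\cP$ lies in that of $\cG$. So for the second assertion we may assume $\cG=\cP$. Take a free Higgs bundle lying over $\cU'$. Then $\fj=\fc$, and $H^1(\fj)\to H^1(\fj^\flat)$ is injective by Lemma \ref{l:eigen}(ii). Thus $H^0(\fj^\flat)\to H^0(\fj^\flat/\fj)$ is onto. If $\fj^\flat\neq\fj$ at $x$, a non-zero element of $(\fj^\flat/\fj)_x$ killed by $t$ would lift to a non-zero section of $\fc(x)$. So $\fj^\flat=\fc$. This sheaf has no sections, so $J$ is anisotropic.
\end{proof}

\begin{lem}\label{l:bounded}
The stack $h^{-1}(\cA^{\mathrm{ell}})$ is of finite type.
\end{lem}

\begin{proof}
By \S\ref{ss:torsors}, it suffices to show that the bundles $V=\cE\times^\cG\cV$ form a bounded family. They have fixed rank $r$ and fixed degree, so we need only bound their maximal slopes. There is a fixed line bundle $\cL$ of non-negative degree such that each Higgs field induces a map $\phi:V\to V\otimes\cL$.

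Let $W\subset V$ be a $\phi$-stable subbundle of rank $j>0$. In a generic trivialisation of $\cE$, the line $\det W$ is spanned by a vector $w\in\bigwedge^j\cV_F$. Suppose $w$ lies in the null cone of $G$. By Kempf's theorem \cite{Kem}, the stabiliser of this line then lies in a proper parabolic subgroup defined over $F$. Its Lie algebra contains $\phi$, contradicting ellipticity. So some member $f$ of a fixed finite set of homogeneous generators of the invariants is non-zero at $w$. It gives a non-zero map $(\det W)^{\otimes\deg f}\to\cO(\Delta')$, for a fixed divisor $\Delta'$. The slope $\mu(W)$ is therefore bounded above, uniformly in $(\cE,\phi)$.

Let $V_1\subset V$ be the maximal destabilising subbundle. Let $W$ be the saturation of the image of $\sum\phi^i:\bigoplus_{i<r}V_1\otimes\cL^{-i}\to V$. It is $\phi$-stable by the Cayley--Hamilton theorem, and $\mu(W)\geq\mu(V_1)-r\deg\cL$. Hence $\mu(V_1)$ is bounded.
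\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
The assertions preceding (i), and the equivalence in (i), are contained in Theorems \ref{t:nilp}, \ref{t:verygood}, \ref{t:poisson}, \ref{t:dimA} and Lemma \ref{l:components}. By Lemmas \ref{l:elliptic} and \ref{l:bounded} and generic smoothness, $h$ is smooth and of finite type over a smooth dense open $\cU\subset\cA^{\mathrm{ell}}$. This holds for every model satisfying \eqref{star}.

If $\cG$ has minimal index, Theorem \ref{t:fibres}(iii) applies to all components of all fibres over $\cU$, after shrinking $\cU$. By Theorem \ref{t:verygood}, $\Aut(p)=Z_\cG$ on a dense open substack. After shrinking $\cU$ again, this substack meets every component of every fibre over $\cU$.
\end{proof}

\subsection{Properness characterises parahoric models}

\begin{proof}[Proof of Theorem \ref{t:main}(iii)]
Let $\cG$ be parahoric. By Theorem \ref{t:fibres}, each fibre over $\cU$ is a finite disjoint union of stacks $A\times BZ_\cG$ with $A$ an abelian variety. So it is proper. The geometric generic fibre is obtained from a very general fibre by an isomorphism of ground fields, so it is proper too. Properness then holds over a dense open subset \cite[Appendix B]{Ryd}.

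Conversely, suppose the general fibres are proper. Let $p$ be a general Higgs bundle, lying over $a\in\cU$, and let $x\in S$. We claim that $\fj_x=\fj_x^\flat$.

Regluing at $x$ gives a homomorphism from the affine algebraic group $\cJ^\flat(\cO_x)/\cJ(\cO_x)$ to $A_\cJ$. Its differential is the connecting map $\fj_x^\flat/\fj_x\to H^1(\fj)$, which is injective because $H^0(\fj^\flat)=0$. If the claim fails, then $A_\cJ$ contains a copy of $\bG_a$ or $\bG_m$. By Lemma \ref{l:gerbe} and twisting, this group maps to $h^{-1}(a)$. By Theorem \ref{t:poisson}, the map takes an invariant vector field to the Hamiltonian vector field $\zeta$ of a linear function on $\bW$, with $\zeta(p)\neq0$. As $h$ is smooth over $a$, the field $\zeta$ has no zero on $h^{-1}(a)$. By properness, our curve extends over $\infty$ after a ramified cover. The invariant vector field vanishes at the added point, so $\zeta$ vanishes at its image. This contradiction proves the claim.

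Thus $\gamma=\phi/dt$ pairs integrally with $\fj_x^\flat$. By \S\ref{ss:tori} its eigenvalues have valuation $>-1$, so $v(\kappa(\gamma,\gamma))\geq-1$. Write the quadratic form $\kappa$ on $\fk_x^*$ as $t^{-r}\kappa'$, where $\kappa'$ is integral and non-zero modulo $t$. Lemma \ref{l:avoid}, applied to the quadric $\kappa'=0$ in the fibre $\cY_x$, shows that $v(\kappa(\gamma,\gamma))=-r$ for general $p$. Hence $r\leq1$, which says that $t\fk_x^*\subset\fk_x$. By Lemma \ref{l:criterion}, $K_x$ is parahoric.
\end{proof}

\begin{rem}\label{r:sharp}
Let $2g+k\leq3$, and let $\cG$ be the model of $\SL_2$ with $k$ Iwahori points. Then $-\det\phi$ lies in $H^0(\Omega^2(D))$, and each element of this space is the square of a holomorphic one-form $\xi$. So every fibre of $h$ contains the Higgs bundles $(\cL\oplus\cL^{-1},\mathrm{diag}(\xi,-\xi))$ for all line bundles $\cL$, and is not of finite type. The bound \eqref{star} is therefore sharp. When it fails, we do not know whether minimal index alone implies complete integrability on $\cM^0$.
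\end{rem}

\section{The base of a spherical Hitchin system}

In this section $G$ is simply connected.

\begin{lem}\label{l:pi1}
The stack $\Bun_\cG$ is connected, and its finite \'etale covers are trivial.
\end{lem}

\begin{proof}
We first show that each ind-variety $G(F_x)/K_x$ is connected and simply connected. Let $I$ be an Iwahori subgroup. By \cite{PR}, $G(F_x)/I$ is an increasing union of normal Schubert varieties, each containing an affine space as a dense open subset. So it is connected and simply connected.

Let $K'$ be a principal congruence subgroup of $I$ contained in $K_x$. Then $\pi_1(I/K')$ surjects onto $\pi_1(G(F_x)/K')$. The former group is the cocharacter lattice of a maximal split torus. It is generated by the sums of the Galois orbits of simple coroots, and each such sum extends to a homomorphism $\SL_2\to G_{F_x}$. The corresponding loops contract in $\SL_2(\bC)$, so $G(F_x)/K'$ is simply connected. The same holds for $G(F_x)/K_x$, as $K_x/K'$ is connected.

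Any two torsors differ by regluing at finitely many points, so $\Bun_\cG$ is connected. A finite \'etale cover $\cL\to\Bun_\cG$ is trivial over the space of regluings of a torsor at a given finite set. So each generic isomorphism from $\cE$ to $\cE'$ induces a bijection $\cL_\cE\to\cL_{\cE'}$, compatibly with composition. In particular $G(F)$ acts on the fibre over the trivial torsor. This group is generated by unipotent elements, as $G$ is quasi-split and simply connected \cite{Ste}. These lie in divisible subgroups, so the action is trivial. All fibres of $\cL$ are thus canonically identified, which divides the points of $\cL$ into sheets.

It remains to see that the sheets are open. Given $\cE$ and $y\in X$, choose nilpotent elements $s_1,\dots,s_r\in\fg(F_y)$ whose classes span $H^1(\ad\cE)$. Regluing by $\prod\exp(z_is_i)$ gives a map $\bA^r\to\Bun_\cG$ which is smooth at the origin. Over $\bA^r$ the sheets are the connected components of the pullback of $\cL$.
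\end{proof}

We shall use the following theorem, conjectured by Gurjar and proved in \cite{FC}: \emph{a normal complex variety which admits a finite surjective morphism from a smooth variety has only quotient singularities.}

\begin{proof}[Proof of Theorem \ref{t:base}]
The stack $\cM^0$ is smooth and connected. Let $\tilde\cA$ be the normalisation of $\cA$ in the algebraic closure of $\bC(\cA)$ in $\bC(\cM^0)$. Then $\tilde\cA\to\cA$ is finite, and $h$ lifts to a map $\tilde h:\cM^0\to\tilde\cA$ with geometrically irreducible generic fibre. Its fibres have dimension $b$ by Theorem \ref{t:lagrangian}. Scaling gives a $\bG_m$-action on $\tilde\cA$ which contracts it to a vertex.

By Theorem \ref{t:nilp}, a general $\cE\in\Bun_\cG^0$ has no non-zero nilpotent Higgs field. So the equivariant map from the $b$-dimensional vector space $H^0(\ad^*\cE\otimes\Omega)$ to $\tilde\cA$ is finite and surjective. Hence $\tilde h$ is surjective. By the theorem just quoted, the germ of $\tilde\cA$ at its vertex is $\bC^b/\Gamma$, for a finite linear group $\Gamma$ without pseudo-reflections. Because of the contracting action, $\Gamma$ is the fundamental group of the smooth locus $\tilde\cA^{\mathrm{reg}}$.

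Pull back the universal cover of $\tilde\cA^{\mathrm{reg}}$ to $\tilde h^{-1}(\tilde\cA^{\mathrm{reg}})\cap T^*\Bun^0_\cG$. The resulting \'etale cover is connected, since the generic fibre of $\tilde h$ is geometrically irreducible. As $\tilde h$ is equidimensional, the complement of this open substack in $T^*\Bun_\cG^0$ has codimension at least two. By purity the cover extends to the vector bundle $T^*\Bun_\cG^0$, and so it comes from $\Bun_\cG^0$. By Theorem \ref{t:verygood} and purity it extends to $\Bun_\cG$. Lemma \ref{l:pi1} now gives $\Gamma=1$.

Thus the cone $\tilde\cA$ is smooth at its vertex, so $\tilde\cA\simeq\bA^b$. Finally, $\tilde h$ is flat because it is equidimensional with smooth source and target.
\end{proof}

\end{document}
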